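# When Emptiness and Containment are Decidable for Probabilistic Automata: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daviaud, Jurdziński, Lazić, Mazowiecki, Pérez and Worrell proved that, subject to Schanuel's conjecture, containment between an unambiguous and a finitely ambiguous probabilistic automaton is decidable. We give a simpler proof. Their recursive procedure for integer programming with exponentiation becomes a single loop over a fixed sequence of relaxations. Its termination follows by averaging a trigonometric polynomial along a line segment, and needs neither Kronecker's theorem nor polyhedral theory. We also give short proofs of their other two theorems: gap emptiness is decidable under polynomial ambiguity, and emptiness is undecidable under linear ambiguity.

## 1. Introduction

A probabilistic automaton (PA), in the sense of Rabin [1], assigns to each word a probability of acceptance. The emptiness problem asks whether this probability can exceed $1/2$, and the containment problem compares the probabilities assigned by two automata. Both are undecidable [2]. So is gap emptiness, in which the probability is promised to exceed $1/2$ by a given margin if it exceeds it at all [3].

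Decidability can be recovered by limiting the *ambiguity*, that is, the number of accepting runs on a word. Fijalkow, Riveros and Worrell [4] showed that emptiness is decidable for finite ambiguity and undecidable for quadratic ambiguity. Daviaud et al. [5] then proved the three theorems below. Later work includes undecidability on restricted input languages [6] and self-contained proofs of the classical undecidability results [7]. We know of no later simplification of the proofs in [5].

Our main contribution is the proof of Theorem 3. We reprove all three theorems in full, using no lemma of [5].

**Gap emptiness problem.**

> **Theorem 1.** Gap emptiness of polynomially ambiguous PA is decidable.

As in [5], we count the runs that make a given number of choices. In place of the nested inductions used there, we encode each run by a bounded number of deviations from a default path, in the manner of a longest-path decomposition of a tree. We finish with the loop-removal argument of [4].

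**Emptiness problem.**

> **Theorem 2.** Emptiness and containment of linearly ambiguous PA are undecidable.

We keep two ideas from [5]: testing an equality through $2xy\le x^2+y^2$, and adding an exponentially small term to make an inequality strict. Minsky's encoding of two counters by one number [8] then lets one test do the work of six pairs of automata. No complementation is needed.

**Containment problem.**

> **Theorem 3.** Assume Schanuel's conjecture. Containment is decidable for pairs of finitely ambiguous PA of which at least one is unambiguous.

Following [5], we reduce the hard case to finding an integer point in an open convex set, and we use the decision procedure of Macintyre and Wilkie [9] for the real exponential field. From there, [5] proceeds in the style of Khachiyan and Porkolab [10]. It obtains a direction of bounded width from Kronecker's theorem and the Minkowski–Weyl theorem, parametrises the integer points of hyperplanes, and recurses on the dimension. We replace all of these steps by one elementary lemma (Lemma 9).

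Geometrically, that lemma says that an open convex set without integer points is covered by finitely many slabs $k<d\cdot x<k+1$, with $d$ and $k$ integral. Such coverings are known in integer programming: Dash et al. [11] obtain them for bounded sets from the flatness theorem. What we contribute is a short direct proof that includes unbounded sets, and its use in place of the recursion. The averaging technique comes from Bohr's proof of Kronecker's theorem [12, Chapter XXIII].

A proof of Schanuel's conjecture was announced in December 2026 [13]; see also [14, Section 3.1]. It would make Theorem 3 unconditional. We have not checked it, and we keep the hypothesis.

**Organisation of the paper.** Sections 2 and 3 contain the definitions. Section 4 proves Theorem 1, Sections 5 and 6 prove Theorem 3, and Section 7 proves Theorem 2. The three proofs are independent.

## 2. Preliminaries

We write $d\cdot x$ for the scalar product and $\|x\|$ for the maximum norm. The set $\mathbb N$ includes $0$.

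### 2.1. Probabilistic automata and ambiguity

A PA $\mathcal A=(\Sigma,Q,\delta,\iota,F)$ has a finite alphabet $\Sigma$, a finite set of states $Q$, final states $F\subseteq Q$, and non-negative rational weights satisfying $\sum_q\iota(q)\le1$ and $\sum_q\delta(p,a,q)\le1$ for all $p$ and $a$.

A *transition* is a triple $(p,a,q)$ with $\delta(p,a,q)>0$. A *run* is a path of transitions from a state $q_0$ with $\iota(q_0)>0$. Its probability is $\iota(q_0)$ times the product of its transition probabilities, and it is *accepting* if it ends in $F$. The value $[\![\mathcal A]\!](w)$ is the total probability of the accepting runs on $w$.

The automaton is *unambiguous* if no word has two accepting runs. It is *finitely*, *linearly* or *polynomially ambiguous* if the number of accepting runs on $w$ is bounded by a constant, a linear function of $|w|$ or a polynomial in $|w|$, respectively.

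### 2.2. Classical results

Besides Kleene's theorem and the effective closure properties of regular languages, we use two published results.

**Real exponentiation** [9]. Schanuel's conjecture states that if $z_1,\dots,z_n\in\mathbb C$ are linearly independent over $\mathbb Q$, then $\mathbb Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})$ has transcendence degree at least $n$. If it holds, then the first-order theory of $\mathbb R_{\exp}=(\mathbb R,<,+,\times,\exp)$ is decidable.

**Two-counter machines** [8]. Such a machine is a finite directed graph with an initial and a halting state. Each edge, called a *move*, increments a counter, decrements a positive counter, or checks that a counter is zero. It is undecidable whether the halting state can be reached from the initial state with both counters initially zero.

## 3. Decision problems

- *Containment:* given $\mathcal A$ and $\mathcal B$, is $[\![\mathcal A]\!](w)\le[\![\mathcal B]\!](w)$ for every word $w$?
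- *Emptiness:* given $\mathcal A$, is $[\![\mathcal A]\!](w)\le\frac12$ for every word $w$?
- *Gap emptiness:* given $\mathcal A$ and a rational $\varepsilon\in(0,1)$, decide emptiness under the promise that if some value of $\mathcal A$ exceeds $\frac12$, then some value exceeds $\frac12+\varepsilon$.

## 4. Decidability of gap emptiness under polynomial ambiguity

Let $\mathcal A$ be polynomially ambiguous. Delete the states that lie on no accepting run, and suppose that $n\ge1$ states remain. Call a transition *branching* if another transition has the same source and letter.

> **Lemma 4.** On any word, at most $P(m)=n(mn+1)^n$ runs have exactly $m$ branching steps.

We first deduce the theorem.

*Proof of Theorem 1.* Choose a rational $\alpha\in(0,1)$ that bounds every transition probability other than $1$. A run with $m$ branching steps has probability at most $\alpha^m$. By comparison with a geometric series, we can compute $M$ with $\sum_{m>M}P(m)\alpha^m\le\varepsilon$. Put $K=\sum_{m\le M}P(m)$.

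Suppose that some word has value above $\frac12+\varepsilon$. By Lemma 4, it has a family of at most $K$ accepting runs of total probability above $\frac12$. Let $w$ be a shortest word with such a family. At each time $0,\dots,|w|$, record the tuple of states of these runs and the number of distinct prefixes they have up to that time. There are at most $Kn^K$ possible records.

If times $s<t$ had the same record, no two of the runs would first differ at a time in $(s,t]$. Deleting the steps between $s$ and $t$ would then leave distinct accepting runs on a shorter word, with no smaller probabilities. Hence $|w|<Kn^K$. It therefore suffices to test whether some word of length less than $Kn^K$ has value above $\frac12$. ∎

*Proof of Lemma 4.* Inside a strongly connected component, a path is determined by its label and its endpoints. Otherwise some state would have two different cycles with the same label $v$, and suitable words $uv^ju'$ would have at least $2^j$ accepting runs.

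Fix the input word. For each state $p$ and time $t$, choose a longest path that starts in $p$, reads the input from time $t$ on, and stays in the component of $p$. Its first transition, if it has one, is the *default* at $(p,t)$. A step of a run that is not the default is a *deviation*.

Suppose that a run is in a component $C$ exactly from time $s$ to time $e$, and deviates $j$ times in between. At each of these deviations it could have followed the chosen longest path, which also stays in $C$ until time $e$. Together with the run itself, this gives $j+1$ distinct paths in $C$ from time $s$ to time $e$, with the same start and label. They end in different states, so $j+1\le|C|$. Counting also the steps that leave a component, we see that every run deviates at most $n$ times.

A run with $m$ branching steps is determined by its first state and the list of its branching deviations. Each entry of this list is specified by its rank among the $m$ branching steps and by its target state. There are at most $(mn+1)^n$ such lists. ∎

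## 5. Decidability of containment: finitely ambiguous against unambiguous

### 5.1. From automata to exponential sums

An *exponential sum* is a function on $\mathbb R^n$ of the form
$$\sum_i r_i\,s_{i,1}^{x_1}\cdots s_{i,n}^{x_n},$$
with finitely many terms and with positive rationals $r_i$ and $s_{i,j}$. Dividing an exponential sum by a single term gives another exponential sum.

The following reduction is the one used in [5]. We prove it in Section 5.3 by a different route.

> **Proposition 5.** Given finitely ambiguous $\mathcal A$ and $\mathcal B$, one can compute finitely many pairs $(f,g)$ of exponential sums such that containment fails if and only if $f(x)>g(x)$ for one of the pairs and some $x\in\mathbb N^n$. If $\mathcal A$ is unambiguous, each $f$ has exactly one term. If $\mathcal B$ is unambiguous, each $g$ has at most one term.

### 5.2. Decidability

This half of Theorem 3 is unconditional, and we argue as in [5].

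> **Proposition 6.** Containment of a finitely ambiguous $\mathcal A$ in an unambiguous $\mathcal B$ is decidable.

*Proof.* Consider a pair $(f,g)$ from Proposition 5. If $g$ has no terms, test whether $f(0)>0$. Otherwise we must decide whether the exponential sum $f/g$ exceeds $1$ somewhere on $\mathbb N^n$. If one of its bases $s_{i,j}$ exceeds $1$, it is unbounded along the $j$-th axis. If none does, its maximum is attained at $0$. ∎

### 5.3. Proof of Proposition 5

To absorb the initial weights, give each automaton a new start state, with a transition of probability $\iota(q)$ to each initial state $q$ on a new letter. The probability of a run is now just the product of its transition probabilities.

Fix $k\ge1$ and $\ell\ge0$. Let $\Gamma$ be the alphabet of tuples consisting of $k$ transitions of $\mathcal A$ and $\ell$ transitions of $\mathcal B$, all on the same letter. A word over $\Gamma$ has $k+\ell$ *tracks* with a common label. Let $L_{k,\ell}$ consist of the words whose first $k$ tracks list all the accepting runs of $\mathcal A$ on that label, without repetition, and whose last $\ell$ tracks do the same for $\mathcal B$.

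This language is effectively regular. A finite automaton can check that the tracks are accepting runs and that neither list has a repetition. A nondeterministic automaton can detect an omitted run by guessing it and remembering the tracks from which it has differed; we complement this automaton.

The same kind of tracks lets us test, for $K=1,2,\dots$, whether some word has $K$ distinct accepting runs. So we can compute a bound on both ambiguities, and only finitely many pairs $(k,\ell)$ need to be considered.

Let $h$ send a letter of $\Gamma$ to its vector of transition probabilities. Extend $h$ to a morphism from $\Gamma^*$ to $\mathbb Q_{>0}^{k+\ell}$ with coordinatewise multiplication. The $h$-image of any regular language is a computable finite union of sets $pG^*$, where $p$ is a vector and $G^*$ is the monoid generated by a finite set $G$. This is the regular case of Parikh's theorem [15]. It follows by induction on a regular expression from the identities
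$$(pG^*)(qH^*)=pq\,(G\cup H)^*,\qquad (U\cup V)^*=U^*V^*,\qquad (pG^*)^*=\{1\}\cup p\,(G\cup\{p\})^*.$$

Consider one of the sets $pG^*$ making up $h(L_{k,\ell})$, and write $G=\{s_1,\dots,s_n\}$. Its elements are the vectors $p\,s_1^{x_1}\cdots s_n^{x_n}$ with $x\in\mathbb N^n$. Let $f(x)$ be the sum of the first $k$ coordinates and $g(x)$ the sum of the last $\ell$. Over all these sets and all $x$, the pairs $(f(x),g(x))$ are exactly the pairs $([\![\mathcal A]\!](w),[\![\mathcal B]\!](w))$ with $[\![\mathcal A]\!](w)>0$. Finally, $L_{k,\ell}$ is empty if $\mathcal A$ is unambiguous and $k>1$, or if $\mathcal B$ is unambiguous and $\ell>1$. ∎

## 6. Decidability of containment: unambiguous against finitely ambiguous

### 6.1. Integer points in open convex sets

The remaining half of Theorem 3 follows from a general statement.

> **Theorem 7.** Assume Schanuel's conjecture. Given a parameter-free formula that defines an open convex set $X\subseteq\mathbb R^n$ in $\mathbb R_{\exp}$, one can decide whether $X$ contains an integer point.

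> **Corollary 8.** Assume Schanuel's conjecture. Containment of an unambiguous $\mathcal A$ in a finitely ambiguous $\mathcal B$ is decidable.

*Proof.* For each pair $(f,g)$ from Proposition 5, the function $g/f$ is an exponential sum. Each of its terms is the exponential of an affine function, so it is continuous and convex. Hence
$$X=\{x\in\mathbb R^n \mid g(x)/f(x)<1,\ x_1>-1,\ \dots,\ x_n>-1\}$$
is open and convex. It is definable, because logarithms of positive rationals are. Its integer points are exactly the $x\in\mathbb N^n$ with $f(x)>g(x)$, so Theorem 7 applies. ∎

Proposition 6 and Corollary 8 together give Theorem 3.

### 6.2. The decision procedure

We relax integrality by imposing it only on linear forms that have small coefficients and take small values. For $N\ge1$, let
$$R_N=\{x\in\mathbb R^n \mid \text{for all } d\in\mathbb Z^n \text{ with } \|d\|\le N,\ \ d\cdot x\in\mathbb Z \ \text{ or } \ |d\cdot x|>N\}.$$
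Clearly $\mathbb Z^n\subseteq R_N$. Only finitely many vectors $d$, and only the integers from $-N$ to $N$, matter in this definition. So $R_N$ is given by a finite Boolean combination of linear constraints with integer coefficients.

> **Lemma 9.** If an open convex set $X\subseteq\mathbb R^n$ meets $R_N$ for every $N$, then it contains an integer point.

*Proof of Theorem 7.* For $N=1,2,\dots$, perform two tests.

1. If $X$ contains an integer point of norm at most $N$, answer yes.
2. If $X\cap R_N$ is empty, answer no.

Each test is a sentence over $\mathbb R_{\exp}$, so it is decidable by [9]. Both answers are correct, the second because $\mathbb Z^n\subseteq R_N$. By Lemma 9, one of them is eventually given. ∎

### 6.3. Proof of Lemma 9

We find segments in $X$ on which each integer linear form is either a constant integer or varies greatly. We then show that such segments must pass close to $\mathbb Z^n$.

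**Step 1: choosing the segments.** Pick $x_N\in X\cap R_N$ for each $N$. By a diagonal argument, we may restrict $N$ to an infinite set along which $d\cdot x_N$ has a limit in $[-\infty,\infty]$ for every $d\in\mathbb Z^n$. Let $D$ be the set of those $d$ for which the limit is finite. Note that $0\in D$.

For $d\in D$, the definition of $R_N$ makes $d\cdot x_N$ an integer for all large $N$, so it is eventually a constant integer. The linear span of $D$ is spanned by finitely many members of $D$. Hence, after we discard finitely many $N$, the value $d\cdot x_N$ is independent of $N$ for all $d\in D$ at once.

Let $u$ be the first remaining $x_N$, and put $v_N=(x_N-u)/2$. Then
$$d\cdot u\in\mathbb Z \text{ and } d\cdot v_N=0 \quad (d\in D),\qquad\quad |d\cdot v_N|\to\infty \quad (d\in\mathbb Z^n\setminus D). \tag{1}$$

**Step 2: a uniform margin.** Since $X$ is open, there is $\varepsilon\in(0,\frac12)$ such that $u+2z\in X$ whenever $\|z\|<\varepsilon$. For such $z$ and for $t\in[0,1]$, the point $u+tv_N+z$ is the midpoint of $u+2z$ and $u+t(x_N-u)$. It therefore lies in $X$.

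Suppose that $X$ contains no integer point. Then each point $u+tv_N$ has a coordinate at distance at least $\varepsilon$ from $\mathbb Z$. For $m\ge1$, the function
$$\Phi(x)=\prod_{j=1}^n\cos^{2m}(\pi x_j)$$
thus satisfies
$$\Phi(u+tv_N)\le\cos^{2m}(\pi\varepsilon)\qquad\text{for all } N \text{ and all } t\in[0,1]. \tag{2}$$

**Step 3: averaging.** By the binomial theorem, $\Phi$ is a finite sum $\sum_{d\in\mathbb Z^n}c_d\,e^{2\pi i\,d\cdot x}$ in which every $c_d$ is non-negative and
$$c_0=\left(4^{-m}\binom{2m}{m}\right)^{n}\ge(2m+1)^{-n}.$$
By (1), the integral $\int_0^1e^{2\pi i\,d\cdot(u+tv_N)}\,\mathrm dt$ equals $1$ for $d\in D$. For $d\notin D$ it tends to $0$, since its modulus is at most $1/(\pi|d\cdot v_N|)$. Fixing $m$, integrating (2) and letting $N\to\infty$, we obtain
$$\cos^{2m}(\pi\varepsilon)\ \ge\ \sum_{d\in D}c_d\ \ge\ c_0\ \ge\ (2m+1)^{-n}.$$
Here $\varepsilon$ does not depend on $m$. The left side decays exponentially in $m$ and the right side only polynomially, which is a contradiction. ∎

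## 7. Undecidability under linear ambiguity

Theorem 2 follows from the next proposition. For containment, compare with the one-state automaton of constant value $\frac12$.

> **Proposition 10.** From a two-counter machine one can compute a linearly ambiguous PA $\mathcal A$ that never takes the value $\frac12$, and that takes a value above $\frac12$ if and only if the machine halts.

### 7.1. Encoding computations

Represent the counter values $(c_1,c_2)$ by $n=2^{c_1}3^{c_2}$. Whether a move $t$ is allowed depends only on $n \bmod 6$. Its effect is to replace $n$ by $\mu(t)n/6$, for a constant $\mu(t)\in\{2,3,6,12,18\}$.

The alphabet consists of the moves and two further letters, $a$ and $\#$. Call a word *well formed* if it has the shape
$$w=t_1a^{n_1}\,t_2a^{n_2}\cdots t_ka^{n_k}\,\#\,a^{n_{k+1}}\#,$$
where $t_1\cdots t_k$ is a path from the initial to the halting state, $n_1=1$, and each $t_i$ is allowed by $n_i\bmod6$. These conditions are regular. For $1\le i\le k$, put
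$$x_i=2^{-\mu(t_i)n_i},\qquad y_i=2^{-6n_{i+1}}.$$
The machine halts if and only if some well-formed word has $x_i=y_i$ for all $i$.

### 7.2. Proof of Proposition 10

**Construction.** The automaton has two absorbing states, $\top$ (final) and $\bot$ (non-final).

A *test* with exponents $(b,c)$ is a pair of non-final states that reads two consecutive blocks of $a$'s, each ended by a letter other than $a$. It survives each $a$ with probability $2^{-b}$ in the first block and $2^{-c}$ in the second. If it survives both blocks, the letter ending the second takes it to a designated absorbing state. If it fails to survive a letter, it moves at once to the other absorbing state.

A non-final *waiting* state loops on $a$. On $\#$ it moves to $\top$ or $\bot$ with probability $\frac12$ each. On a move $t$ it keeps waiting with probability $\frac12$, and otherwise starts one of three tests:

| Probability | Exponents | Survivors go to | Survival probability when started at $t_i$ |
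|---|---|---|---|
| $1/4$ | $(\mu(t),6)$ | $\top$ | $x_iy_i$ |
| $1/8$ | $(2\mu(t),0)$ | $\bot$ | $x_i^2$ |
| $1/8$ | $(0,12)$ | $\bot$ | $y_i^2$ |

There is also a final *clock* state, which loops on every letter with probability $2^{-12}$ and otherwise moves to $\bot$. The initial weights are $\frac12$ on the waiting state, $\frac14$ on $\top$ and $\frac14$ on the clock.

Let $\mathcal A$ be the product of this automaton with a complete deterministic automaton for the well-formed words. All other words then have value $0$.

**Values.** Let $w$ be well formed. From the waiting state, a test is started at $t_i$ with probability $2^{-i}$. Given this event, the probability of acceptance is
$$\tfrac12x_iy_i+\tfrac14(1-x_i^2)+\tfrac14(1-y_i^2)=\tfrac12-\tfrac14(x_i-y_i)^2.$$
If no test is started, it is $\frac12$. Therefore
$$[\![\mathcal A]\!](w)=\tfrac12+\tfrac14\bigl(2^{-12|w|}-2E\bigr),\qquad\text{where } E=\sum_{i=1}^k2^{-i-2}(x_i-y_i)^2.$$
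If $x_i=y_i$ for all $i$, this value is above $\frac12$. If $x_i\ne y_i$ for some $i$, then $|x_i-y_i|\ge y_i/2$, because both numbers are powers of two. Hence $E\ge2^{-i-4-12n_{i+1}}\ge2^{-12|w|}$, and the value is below $\frac12$.

**Ambiguity.** Taking the product does not change the number of runs, so we count them before it is taken. On any word, at most eight runs end outside $\{\top,\bot\}$: one in the waiting state, one in the clock, and three for each of the last two moves read. Every other run either starts in $\top$, or enters one of the two absorbing states from one of these eight runs on a proper prefix. So $w$ has at most $16|w|+9$ runs. ∎

*Remark.* This bound counts all runs, accepting or not, and all distributions in $\mathcal A$ sum to $1$. Exchanging final and non-final states therefore gives a linearly ambiguous PA computing $1-[\![\mathcal A]\!]$. Since the value $\frac12$ never occurs, we also recover the undecidability of all four threshold comparisons $>$, $\ge$, $<$ and $\le$, as in [5].

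## 8. Conclusion

The containment theorem rests on three ingredients: commutative images of regular languages, Lemma 9, and the decidability of $\mathbb R_{\exp}$. Lemma 9 uses only openness and convexity, so Theorem 7 also covers the problem IP+EXP of [5], which allows further strict linear constraints.

The argument gives no complexity bound. Nor does it settle containment between two arbitrary finitely ambiguous automata. Proposition 5 still applies to them, but the set where $f>g$ need not be convex.
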